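\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}_0}
\newcommand{\Tt}{\tilde{\mathcal{T}}_0}
\newcommand{\tr}{\mathfrak{tr}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Arr}{Arr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
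\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\title{Mapping torus categories and circles in a theta graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kartal associated a mapping torus category $M_\phi$ to an auto-equivalence $\phi$ of a dg category $\A$. Under assumptions on $\A$, he proved that $M_\phi$ can be Morita equivalent to $M_{1_\A}$ only if $\phi\simeq 1_\A$. We give a short proof that uses neither deformations nor families of bimodules. A functor $M_\phi\to\A$ amounts to two exact triangles with the same three terms. If the functor has only scalar endomorphisms and $\dim\Ext^1\leq 1$, an eigenspace argument breaks the triangles into elementary pieces arranged along a circle. The original hypothesis $HH^2(\A)=0$ is not needed.
\end{abstract}
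\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation from curves on the punctured torus}
A compactly supported exact symplectomorphism $\phi$ of a Weinstein domain $M$ determines a fibration $T_\phi$ over the punctured torus $T_0$. Its fiber is $M$, and its monodromy is $\phi$ in one direction and trivial in the other. Can the wrapped Fukaya category tell $T_\phi$ from $T_0\times M$? Kartal introduced an algebraic model $M_\phi$ for this category in \cite{Ka1}, answered the question for the model, and proved in \cite{Ka2} that the model is correct.

The argument of \cite{Ka1}, which is the only earlier one we know, builds on Seidel's categorical flux \cite{Se}. It deforms $M_\phi$ to a curved category over $\C[[q]]$, which corresponds to filling in the puncture. It then constructs a family of bimodules that plays the role of a flow, and proves that such families are unique up to $q$-torsion. To compare two flows, it computes the Hochschild cohomology of $M_\phi$ and finds a Morita invariant lattice in degree one.

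We keep the puncture and work with the skeleton of $T_0$. This is a theta graph, with two vertices joined by three edges. Descriptions of Fukaya categories of surfaces through their skeleta, or through dual systems of arcs, are well known; see \cite{STZ,HKK}, and \cite{Ma} for coefficients in dg categories. With coefficients in a field, indecomposable objects are classified by curves with local systems \cite{BD,HKK}. These classifications rest on matrix problems over the field, and they do not apply to the coefficients we need. However, we only have to understand objects with scalar endomorphisms and $\dim\Ext^1\leq 1$. For these, a count of vertices and edges produces the curve.

The idea behind the count comes from torus localization for quiver representations, due to Reineke \cite{Re} and iterated by Weist \cite{We}, where weight spaces are used to lift a representation to successive covers. We use an infinitesimal version that involves no group action. The general strategy of studying equivalences by showing that spherical objects are curves appears in the work of Auroux and Smith on closed surfaces \cite{AS}. From \cite{Ka1} we keep two ideas: correcting the given equivalence by spherical twists, and reading off $\phi$ from a single fiber at the end.

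\subsection{The category $M_\phi$ and the statement of the main theorem}
We recall the construction from \cite{Ka1}. Let $\Tt$ be the infinite nodal chain of projective lines $C_i=\PP^1$, $i\in\Z$, in which $0\in C_i$ is glued to $\infty\in C_{i-1}$. The translation $\tr$ carries $C_i$ identically to $C_{i+1}$. The quotient $\pi:\Tt\to\T$ is an \'etale cover of the nodal cubic $\T$.

Let $\Coh_p(\Tt)$ be the bounded derived category of coherent sheaves with proper support. It is modeled by a dg category $\Om(\Tt)_{dg}$ of resolutions of the generators $\Om_{C_i}$ and $\Om_{C_i}(-1)$, on which $\tr$ acts strictly by push-forward.

Let $\A$ be a dg category over $\C$, and let $\phi:\A\to\A$ be a dg functor that is bijective on objects and on hom-complexes. The \textbf{mapping torus category} is the orbit category
\[
M_\phi=(\Om(\Tt)_{dg}\otimes\A)\#\Z .
\]
It has the same objects as $\Om(\Tt)_{dg}\otimes\A$, and
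\begin{equation}\label{eq:orbit}
hom_{M_\phi}(Y,Y')=\bigoplus_{n\in\Z}hom\big((\tr\otimes\phi)^nY,Y'\big).
\end{equation}
The following conditions are in force throughout:
\begin{enumerate}[label=\textbf{C.\arabic*}]
\item\label{C1} $\A$ is smooth, that is, its diagonal bimodule is perfect.
\item\label{C2} Each $H^*(hom_\A(a,a'))$ is bounded below and degreewise finite dimensional.
\item\label{C3} $HH^0(\A)=\C$, and $HH^i(\A)=0$ for $i<0$.
\end{enumerate}

\begin{thm}\label{mainthm}
Suppose that $HH^1(\A)=0$. If $M_\phi$ and $M_{1_\A}$ are Morita equivalent, then $\phi\simeq 1_\A$.
\end{thm}
The main theorem of \cite{Ka1} is this statement with the extra hypothesis $HH^2(\A)=0$.

\subsection{Sketch of the proof}
Let $\iota:\A\to M_\phi$ be the inclusion of the fiber over the node. A functor $K:M_\phi\to\A$ is given by two exact triangles
\[
V\to W\to U\to V[1]
\]
of endofunctors of $\A$ with the same terms, where $U=K\iota$. The triangles sit at the vertices of the theta graph, and $V,W,U$ sit on its edges.

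Decompose the two triangles compatibly, as finely as possible. The pieces are the vertices of a graph without leaves. If $\End(K)=\C$, this graph is connected, and its first Betti number is at most $\dim\Ext^1(K,K)$. When this dimension is at most one, the graph is therefore a circle.

Given an equivalence $G:M_\phi\to M_{1_\A}=\Coh(\T)\otimes\A$, we use this fact three times.
\begin{enumerate}
\item Restriction to a smooth fiber of $M_\phi$ corresponds under $G$ to a functor whose circle defines a spherical object on $\T$. After composing $G$ with spherical twists, this object is the structure sheaf of a smooth point $x$.
\item The circle for $G$ followed by restriction to $x$ avoids the edge $U$. So $G\iota$ vanishes at $x$, and this forces it to be supported at a single point.
\item The circle for $G$ followed by global sections then passes through the edge $U$ exactly once. Going around it gives $\iota\phi\simeq\iota$, and hence $\phi\simeq 1_\A$.
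\end{enumerate}

\subsection{Outline}
Section \ref{sec:functors} describes functors out of $M_\phi$. Section \ref{sec:circles} contains the graph argument and its consequences. Section \ref{sec:proof} completes the proof. Besides the general formalism of dg categories, we quote three results about coherent sheaves: Beilinson's description of $\Coh(\PP^1)$, descent for a union of two closed subschemes, and the classification of spherical objects on the nodal cubic. None of them involves $\A$ or $\phi$, and each is stated where it is used. From \cite{Ka1} the proof needs only the construction of $M_\phi$.

\subsection{An application}
Theorem 1.1 of \cite{Ka2} distinguishes the wrapped Fukaya categories of $T_\phi$ and $T_0\times M$. It assumes $SH^2(M)=0$ in order to supply the hypothesis $HH^2(\A)=0$ of \cite{Ka1}. By Theorem \ref{mainthm}, this assumption can be dropped.

\subsection*{Notation and conventions}
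From now on we identify a dg category with its category of perfect modules. Tensor products, limits and colimits of categories are taken in the Morita homotopy theory. The tensor product preserves colimits. Its internal hom $\Fun(\D,\D')$ consists of the $\D^{op}\otimes\D'$-modules $X$ such that every $X(d)$ is perfect over $\D'$; see \cite{To}. We call these bimodules \textbf{functors}, write composition by juxtaposition, and write $\simeq$ for quasi-isomorphism. Morita equivalences are the invertible functors. The orbit category of a strict $\Z$-action is the homotopy colimit of the action; see \cite[Section 9.3]{Ke} and \cite[Proposition 1.1]{Ch}.

The symbols $\Hom$, $\End$ and $\Ext^*$ refer to cohomology. We write $\Coh(Y)$ for the dg category of bounded coherent complexes on $Y$, and $h^P=\RHom(P,-)$. Put
\[
\B=\A^{op}\otimes\A,\qquad \cC=\Fun(\A,\A).
\]
Thus $\Ext^*(1_\A,1_\A)=HH^*(\A)$.

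Every functor $X:\A\to\D$ is a perfect bimodule. Indeed, tensoring $X$ over $\A$ with a representable $\A$-bimodule gives a perfect bimodule, and by \ref{C1} the diagonal is split generated by representable bimodules. In particular $\cC\subset\B$. By \ref{C2}, $\Ext^*$ between objects of $\B$ is bounded below and degreewise finite dimensional. For perfect modules $P,P'$ over any category and $\Psi,\Psi'\in\cC$, we have the K\"unneth formula
\begin{equation}\label{eq:kunneth}
\Ext^*(P\otimes\Psi,P'\otimes\Psi')=\Ext^*(P,P')\otimes\Ext^*(\Psi,\Psi'),
\end{equation}
which is compatible with composition.

We call an object $X$ \textbf{simple} if $\End(X)=\C$ and $\Ext^{i}(X,X)=0$ for $i<0$. A perfect complex $P$ on $\T$ is \textbf{spherical} if $\Ext^*(P,P)=\C\oplus\C[-1]$. Examples are $\Om=\Om_{\T}$ and the skyscraper sheaf $\Om_x$ at a smooth point $x$.

\section{Functors out of the mapping torus category}\label{sec:functors}
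\subsection{A presentation of $M_\phi$}
We begin by cutting the base at the node. The same decomposition of $\Coh_p(\Tt)$ is used in \cite[Section 3]{Ka2}.

\begin{prop}\label{prop:coeq}
The category $M_\phi$ is the coequalizer of the two functors
\[
\A\rightrightarrows\Coh(\PP^1)\otimes\A,\qquad a\mapsto\Om_0\otimes a,\qquad a\mapsto\Om_\infty\otimes\phi(a).
\]
\end{prop}
\begin{proof}
We use the following descent theorem. If $Y$ is the push-out of closed embeddings $Y'\leftarrow Z\to Y''$ of schemes of finite type over $\C$, then $\Coh(Y)$ is the push-out of $\Coh(Y')\leftarrow\Coh(Z)\to\Coh(Y'')$, where all functors are push-forwards. This is \cite[Chapter 8, Theorem A.1.2]{GR}. It is stated there for affine schemes, as a pull-back square of categories of ind-coherent sheaves. The form above follows by Zariski descent, and by passing to left adjoints and compact objects.

Let $Y_n=C_{-n}\cup\dots\cup C_n$. By induction, $\Coh(Y_n)$ is obtained from the categories $\Coh(C_i)$ by identifying the two skyscraper sheaves over each node. Moreover, $\Coh_p(\Tt)=\varinjlim\Coh(Y_n)$, since any proper closed subset of $\Tt$ has an open neighborhood contained in $Y_n$ for large $n$. (Here proper means proper over $\C$.) We obtain a coequalizer diagram
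\[
\bigoplus_{i\in\Z}\Coh(pt)\rightrightarrows\bigoplus_{i\in\Z}\Coh(C_i)\to\Coh_p(\Tt),
\]
in which the $i$-th point is sent to $0\in C_i$ and to $\infty\in C_{i-1}$. It comes from a $\tr$-equivariant diagram of schemes.

Tensor this diagram with $\A$ and take the quotient by $\tr\otimes\phi$. Both operations preserve colimits, and the last term becomes $M_\phi$. In each of the first two terms the summands are permuted freely and transitively, so the quotient is the summand with $i=0$. The object $\Om_\infty\otimes a$ over $C_{-1}$ is thereby identified with $\Om_\infty\otimes\phi(a)$ over $C_0$.
\end{proof}

\begin{lem}\label{lem:trivial}
Push-forward along $\pi$ identifies $M_{1_\A}$ with $\Coh(\T)\otimes\A$.
\end{lem}
\begin{proof}
This is observed in \cite{Ka1}, and we include the argument. Since $M_{1_\A}=M_{1_\C}\otimes\A$, we may take $\A=\C$. As $\pi\circ\tr=\pi$, the functor $\pi_*$ descends to the orbit category. On morphisms it gives
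\[
\bigoplus_{n\in\Z}\Ext^*(\tr^nF,F')\to\Ext^*(\pi_*F,\pi_*F')=\Ext^*(\pi^*\pi_*F,F').
\]
This map is bijective, because $\pi^*\pi_*F=\bigoplus_n\tr^nF$ and only finitely many summands meet the support of $F'$. The image of the functor contains all skyscraper sheaves and all push-forwards along the normalization $\nu:\PP^1\to\T$. These generate, since for a coherent sheaf $F$ on $\T$ the underived map $F\to\nu_*\nu^*F$ has kernel and cokernel of finite length.
\end{proof}

Let $z\in\Tt$ be the node $0\in C_0$, and define
\[
\iota:\A\to M_\phi,\qquad a\mapsto\Om_z\otimes a .
\]

\begin{lem}\label{lem:node}
The functor $\iota$ is simple. If $\iota\phi\simeq\iota$, then $\phi\simeq 1_\A$.
\end{lem}
\begin{proof}
Let $\langle\Om_z\rangle\subset\Coh_p(\Tt)$ be the subcategory generated by $\Om_z$. The translates of $z$ are distinct, so $\langle\Om_z\rangle\otimes\A\to M_\phi$ is fully faithful by \eqref{eq:orbit}. For $\Psi,\Psi'\in\cC$, formula \eqref{eq:kunneth} now gives
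\[
\Ext^*(\iota\Psi,\iota\Psi')=\Ext^*(\Om_z,\Om_z)\otimes\Ext^*(\Psi,\Psi').
\]
Together with \ref{C3}, this shows that $\iota$ is simple. The augmentation $\Ext^*(\Om_z,\Om_z)\to\C$ induces maps $\Hom(\iota\Psi,\iota\Psi')\to\Hom(\Psi,\Psi')$ that preserve identities and composition. They send an isomorphism $\iota\phi\to\iota$ to an isomorphism $\phi\to 1_\A$.
\end{proof}

\subsection{Pairs of exact triangles}
Let $\Arr(\cC)$ be the dg category of arrows $\tau=(V\to W)$ in $\cC$, whose morphisms are homotopy commutative squares together with a choice of homotopy. It is idempotent complete, and its $\Hom$-spaces are finite dimensional, because the same holds for $\cC$. Define $\partial_0,\partial_\infty:\Arr(\cC)\to\cC^3$ by
\[
\partial_0\tau=(V,\,W,\,\cone(\tau)),\qquad\partial_\infty\tau=(V,\,W,\,\cone(\tau)\phi).
\]

\begin{cor}\label{cor:theta}
The category $\Fun(M_\phi,\A)$ is the fiber product of $\partial_0$ and $\partial_\infty$. Thus a functor $K:M_\phi\to\A$ is given by two arrows $\tau_0,\tau_\infty$ and a gluing isomorphism $\partial_0\tau_0\simeq\partial_\infty\tau_\infty$. If $(V,W,U)$ denotes this common triple, then $U=K\iota$.
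\end{cor}
\begin{proof}
By Beilinson's theorem \cite{Be}, $\Coh(\PP^1)$ is freely generated by two objects $\Om(-1)$, $\Om$ and two arrows $\Om(-1)\rightrightarrows\Om$. We choose the arrows to have cones $\Om_0$ and $\Om_\infty$. Hence
\[
\Fun(\Coh(\PP^1)\otimes\A,\A)=\Fun(\Coh(\PP^1),\cC)=\Arr(\cC)\times_{\cC^2}\Arr(\cC)
\]
is the category of pairs $\tau_0,\tau_\infty:V\to W$. By Proposition \ref{prop:coeq}, $\Fun(M_\phi,\A)$ is the equalizer of the functors sending such a pair to $\cone(\tau_0)$ and to $\cone(\tau_\infty)\phi$.
\end{proof}

Morphism complexes in a fiber product are fiber products. For two functors $K$ and $K'$, we therefore have a long exact sequence
\begin{multline}\label{eq:mv}
\cdots\to\Ext^i(K,K')\to\Ext^i(\tau_0,\tau_0')\oplus\Ext^i(\tau_\infty,\tau_\infty')\xrightarrow{\partial_0-\partial_\infty}\\
\Ext^i(V,V')\oplus\Ext^i(W,W')\oplus\Ext^i(U,U')\xrightarrow{\delta}\Ext^{i+1}(K,K')\to\cdots
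\end{multline}
In particular, isomorphisms $\tau_0\simeq\tau_0'$ and $\tau_\infty\simeq\tau'_\infty$ that respect the gluings in cohomology lift to an isomorphism $K\simeq K'$.

\section{Circular functors and their graphs}\label{sec:circles}
\subsection{Splittings}
\begin{defn}
A functor $K:M_\phi\to\A$ is \textbf{circular} if it is simple and $\dim\Ext^1(K,K)\leq 1$.
\end{defn}
This property is preserved by composition with a Morita equivalence between mapping torus categories. The hypothesis $HH^1(\A)=0$ enters the proof only through the next example.

\begin{exmp}\label{exmp:circular}
Suppose that $HH^1(\A)=0$.
\begin{enumerate}
\item Let $\rho:M_\phi\to\A$ be given by $\tau_0=\tau_\infty=(1_\A\xrightarrow{id}1_\A)$ and the identity gluing. Geometrically, this is restriction to a smooth fiber. We have $\rho\iota=0$. For $K=K'=\rho$, the middle map of \eqref{eq:mv} is the endomorphism $(a,b)\mapsto(a-b,a-b)$ of $HH^i(\A)^{\oplus2}$. Hence $\Ext^i(\rho,\rho)\cong HH^i(\A)\oplus HH^{i-1}(\A)$, and $\rho$ is circular.
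\item If $P$ is spherical, then $h^P\otimes1_\A:\Coh(\T)\otimes\A\to\A$ is circular, by \eqref{eq:kunneth}.
\end{enumerate}
\end{exmp}

Fix a circular functor $K$, and consider the finite dimensional algebras
\[
\Lambda_0=\End(\tau_0),\qquad\Lambda_\infty=\End(\tau_\infty),\qquad\Lambda=\End(V)\times\End(W)\times\End(U).
\]
The maps $\partial_0$ and $\partial_\infty$ are unital algebra homomorphisms to $\Lambda$, and \eqref{eq:mv} gives an exact sequence
\begin{equation}\label{eq:short}
\C\to\Lambda_0\oplus\Lambda_\infty\xrightarrow{\partial_0-\partial_\infty}\Lambda\xrightarrow{\delta}\Ext^1(K,K).
\end{equation}
Let $v$ be an idempotent of $\Lambda_0$ or $\Lambda_\infty$. Its image in $\Lambda$ is a sum of three idempotents, one in each factor. We call the non-zero ones the \textbf{edges at $v$}. An edge has \textbf{type} $V$, $W$ or $U$ according to its factor.

\begin{defn}
A \textbf{splitting} of $K$ consists of decompositions
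\[
1=\sum_{v\in I_0}v\quad\text{in }\Lambda_0,\qquad 1=\sum_{w\in I_\infty}w\quad\text{in }\Lambda_\infty
\]
into non-zero orthogonal idempotents, such that the edges at elements of $I_0$ and the edges at elements of $I_\infty$ form the same subset of $\Lambda$.
\end{defn}

By orthogonality, each edge occurs at exactly one $v\in I_0$ and exactly one $w\in I_\infty$. So a splitting defines a finite bipartite graph with vertex set $I_0\sqcup I_\infty$, possibly with multiple edges.

A vertex $v$ cuts out a non-zero summand $\tau_v$ of $\tau_0$ or $\tau_\infty$. An edge $\epsilon$ cuts out a non-zero summand $K_\epsilon$ of $V$, $W$ or $U$. For the edges at $v$, the objects $K_\epsilon$ are the non-zero entries of $\partial_0\tau_v$ or $\partial_\infty\tau_v$. An exact triangle cannot have exactly one non-zero term, so every vertex has valence two or three. At a vertex of valence two, $\tau_v$ is isomorphic to one of
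\begin{equation}\label{eq:elementary}
\Psi\xrightarrow{id}\Psi,\qquad 0\to\Psi,\qquad\Psi\to0
\end{equation}
for some $\Psi\in\cC$. In these three cases the edges have types $\{V,W\}$, $\{W,U\}$ and $\{V,U\}$ respectively.

\begin{prop}\label{prop:circle}
Every circular functor has a splitting whose graph is a circle.
\end{prop}
\begin{proof}
Taking $I_0=\{1\}$ and $I_\infty=\{1\}$ gives a splitting, and no splitting has more than $\dim\Lambda_0+\dim\Lambda_\infty$ vertices. Choose one with the largest number of vertices. Let $\Gamma$ be its graph, with $n_0$ vertices and $n_1$ edges.

The graph $\Gamma$ is connected. Indeed, the sum of the vertices of a connected component is a non-zero idempotent of $\Lambda_0\oplus\Lambda_\infty$ killed by $\partial_0-\partial_\infty$. By \eqref{eq:short} it equals $(1,1)$.

Now let $c=\sum_\epsilon c_\epsilon\epsilon$, with $c_\epsilon\in\C$, and suppose that $\delta(c)=0$. We claim that $c$ is a coboundary on $\Gamma$. Write
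\[
c=\partial_0\alpha-\partial_\infty\beta,\qquad\alpha\in\Lambda_0,\quad\beta\in\Lambda_\infty.
\]
Replace $\alpha$ by $\sum_vv\alpha v$ and $\beta$ by $\sum_ww\beta w$. On the images in $\Lambda$, both replacements act by $b\mapsto\sum_\epsilon\epsilon b\epsilon$, which fixes $c$. We may therefore assume that $\alpha=\sum\alpha_v$ and $\beta=\sum\beta_w$, with $\alpha_v\in v\Lambda_0v$ and $\beta_w\in w\Lambda_\infty w$.

Decompose each $v$ into the spectral idempotents of $\alpha_v$, that is, the projections onto its generalized eigenspaces. Decompose each $w$ in the same way using $\beta_w$. If $\epsilon$ joins $v$ to $w$, there are unital homomorphisms
\[
v\Lambda_0v\to\epsilon\Lambda\epsilon\leftarrow w\Lambda_\infty w,
\]
under which the images of $\alpha_v$ and $\beta_w$ differ by the scalar $c_\epsilon$. These images thus have the same spectral idempotents. So the decompositions of $v$ and $w$ induce the same decomposition of $\epsilon$, and we have obtained another splitting.

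By maximality, no vertex was subdivided. Hence each $\alpha_v$ has a single eigenvalue $\lambda_v$, and each $\beta_w$ has a single eigenvalue $\lambda_w$. Comparing eigenvalues in $\epsilon\Lambda\epsilon\neq0$ gives $c_\epsilon=\lambda_v-\lambda_w$, which proves the claim.

The coboundaries form a space of dimension $n_0-1$, so
\[
n_1-(n_0-1)\leq\dim\Ext^1(K,K)\leq1 .
\]
Thus $n_1\leq n_0$. The valences add up to $2n_1$ and are all at least two, so they all equal two. As $\Gamma$ is connected, it is a circle.
\end{proof}

\subsection{Going around the circle}
In the next three corollaries, $K:M_\phi\to\A$ is circular, and we use the splitting from Proposition \ref{prop:circle}. By \eqref{eq:elementary}, the objects on adjacent edges differ by a shift and a power of $\phi$. Hence, for any two edges $\epsilon$ and $\epsilon'$,
\begin{equation}\label{eq:edges}
K_{\epsilon'}\simeq K_\epsilon\,\phi^n[m]\qquad\text{for some }n,m\in\Z.
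\end{equation}

\begin{cor}\label{cor:avoid}
Let $\Psi\in\cC$. If $\Psi K\neq0$ and $\Psi K\iota=0$, then $K\iota=0$.
\end{cor}
\begin{proof}
If $K\iota=U\neq0$, there is an edge $\epsilon$ of type $U$, and $\Psi K_\epsilon=0$. By \eqref{eq:edges}, $\Psi$ then kills the object on every edge. So $\Psi V=\Psi W=0$, which means that $\Psi K=0$.
\end{proof}

\begin{cor}\label{cor:once}
If $U=K\iota$ is non-zero and indecomposable, then $U\phi\simeq U$.
\end{cor}
\begin{proof}
There is exactly one edge of type $U$. If it joins $v\in I_0$ to $w\in I_\infty$, then
\[
U\simeq\cone(\tau_v)\simeq\cone(\tau_w)\phi .
\]
The other edges form a path from $v$ to $w$, which has odd length because the graph is bipartite. At each interior vertex of the path, the arrow is an isomorphism. So the types $V$ and $W$ alternate along the path, and all its edges carry the same object $\Psi$. Since the length is odd, the first and last edges have the same type. Therefore $\tau_v$ and $\tau_w$ are either both $0\to\Psi$ or both $\Psi\to0$. In each case $\cone(\tau_w)\simeq\cone(\tau_v)\simeq U$.
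\end{proof}

\begin{cor}\label{cor:product}
If $\phi=1_\A$, then $K\simeq h^P\otimes\Psi$ for a spherical object $P$ on $\T$ and some $\Psi\in\cC$.
\end{cor}
\begin{proof}
By \eqref{eq:edges}, all the $K_\epsilon$ are shifts of one object $\Psi\neq0$. So for each vertex we can choose an isomorphism $\tau_v\simeq t_v\otimes\Psi$, where $t_v$ is a shift of one of the arrows
\[
\C\xrightarrow{id}\C,\qquad0\to\C,\qquad\C\to0 .
\]
Along each edge the gluing is an isomorphism $\Psi[m]\to\Psi[m']$. Since $\Ext^*(\Psi,\Psi)$ is non-zero and bounded below, $m=m'$. Thus the gluings are automorphisms of $\Psi$.

Change the chosen isomorphisms by automorphisms of $\Psi$, one vertex after another, until the gluing is the identity along all edges but one. Call the remaining gluing $g$. The endomorphisms $1\otimes g$ of the arrows $t_v\otimes\Psi$ commute with all gluings, so together they give an element of $\ker(\partial_0-\partial_\infty)$. By \eqref{eq:short}, $g$ is a scalar.

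The arrows $t_v$ and these scalar gluings are data of the kind in Corollary \ref{cor:theta} for $\A=\C$. By Lemma \ref{lem:trivial} they define a functor $S$ from $\Coh(\T)$ to perfect complexes of vector spaces, and $K\simeq S\otimes\Psi$.

By Proposition \ref{prop:coeq}, the sequence \eqref{eq:mv} also computes morphisms from $S$ to an arbitrary $\Coh(\T)^{op}$-module. It shows that $\Hom(S,-)$ commutes with direct sums. Hence $S$ is a perfect module, so $S\simeq h^P$ for some $P\in\Coh(\T)$. The complex $P$ is perfect on $\T$, because $\RHom(P,\Om_y)=S(\Om_y)$ is bounded for every closed point $y$. By \eqref{eq:kunneth}, $\Ext^*(P,P)$ embeds in $\Ext^*(K,K)$, so $P$ is simple. Finally, the dualizing sheaf of $\T$ is trivial, and Serre duality gives $\Ext^i(P,P)\cong\Ext^{1-i}(P,P)^\vee$. Therefore $P$ is spherical.
\end{proof}

\section{Point objects and the proof of the main theorem}\label{sec:proof}
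We need two ways of recognizing points of $\T$. The first is due to Burban and Kreu{\ss}ler; see \cite[Section 4]{BK}, in particular Proposition 4.13 there.

\begin{thm}[\cite{BK}]\label{thm:bk}
Fix a smooth point $p\in\T$. For every spherical object $P$ on $\T$, there is a composition $T$ of shifts and of the spherical twists $T_\Om^{\pm1}$, $T_{\Om_p}^{\pm1}$ such that $T(P)\simeq\Om_x$ for a smooth point $x$.
\end{thm}
A spherical twist is the cone of an evaluation map of bimodules, so $T$ is a Morita self-equivalence of $\Coh(\T)$.

The second is a variant, with coefficients, of the characterization of points by Bondal and Orlov \cite{BO}.

\begin{lem}\label{lem:point}
Let $X:\A\to\Coh(\T)\otimes\A$ be a simple functor. Suppose that $(h^{\Om_x}\otimes1_\A)X=0$ for some smooth point $x$. Then $X\simeq\Om_y\otimes U$ for a closed point $y\in\T$, where $U=(h^\Om\otimes1_\A)X$.
\end{lem}
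\begin{proof}
Since $X$ is a perfect bimodule, it is an object of $\Coh(\T)\otimes\B$. Write $\T\setminus\{x\}=\Spec R$. Let $j$ be the restriction functor from $\Coh(\T)\otimes\B$ to the derived category of all $R\otimes\B$-modules.

We first check that the natural map
\begin{equation}\label{eq:local}
\varinjlim_n\Ext^*(Y,Y'(nx))\to\Ext^*(jY,jY')
\end{equation}
is bijective for all $Y$ and $Y'$. It suffices to treat the generators $Y=F\otimes b$ and $Y'=F'\otimes b'$, where $F$ and $F'$ are coherent sheaves. If $N$ and $N'$ are the corresponding $R$-modules, the map is
\[
\Ext^*_R(N,N')\otimes\Ext^*(b,b')\to\Ext^*_R\big(N,N'\otimes\RHom(b,b')\big).
\]
It is bijective because $\Ext^*(b,b')$ is bounded below and degreewise finite dimensional, so that only a finite dimensional part of it contributes to any given degree.

On $\Coh(\T)$ there is a functorial exact triangle $\Om_x\otimes h^{\Om_x}(F)\to F\to F(x)$. So if $Y'$ is killed by $h^{\Om_x}\otimes1$, all the maps $Y'(nx)\to Y'((n+1)x)$ are isomorphisms. By \eqref{eq:local}, $j$ is fully faithful on such objects, and in particular $jX$ is simple. It also follows that the $\B$-module underlying $jX$ is
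\[
\varinjlim_n\,(h^\Om\otimes1)(X(nx))\simeq U .
\]

Represent $jX$ by a cofibrant module, and let $\E$ be its dg algebra of endomorphisms. Let $\E'\subset\E$ be the dg subalgebra spanned by the elements of negative degree and the cocycles of degree zero. As $jX$ is simple, $\E'\to H^0(\E)=\C$ is a quasi-isomorphism. The $\E'$-$\B$-bimodule $jX$ is therefore quasi-isomorphic to one on which $\E'$ acts through $\C$. The commutative ring $R$ acts on $jX$ through a homomorphism $R\to\E'$, and the composite $R\to\E'\to\C$ is evaluation at a point $y\neq x$. Hence $jX\simeq j(\Om_y\otimes U)$. Both $X$ and $\Om_y\otimes U$ are killed by $h^{\Om_x}\otimes1$, so $X\simeq\Om_y\otimes U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By assumption and Lemma \ref{lem:trivial}, there is a Morita equivalence
\[
G:M_\phi\to\Coh(\T)\otimes\A .
\]
Let $\rho:M_\phi\to\A$ be the functor from Example \ref{exmp:circular}(1). Then $\rho G^{-1}$ is circular. By Corollary \ref{cor:product}, it is isomorphic to $h^P\otimes\Psi$ with $P$ spherical. Choose $T$ and $x$ as in Theorem \ref{thm:bk}, so that $h^P\simeq h^{\Om_x}T$. After replacing $G$ by $(T\otimes1_\A)G$, we have
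\[
\rho\simeq\Psi K,\qquad\text{where }K=(h^{\Om_x}\otimes1_\A)G .
\]

The functor $K$ is circular by Example \ref{exmp:circular}(2). Since $\rho\neq0$ and $\rho\iota=0$, Corollary \ref{cor:avoid} gives $K\iota=0$. The functor $G\iota$ is simple by Lemma \ref{lem:node}, so Lemma \ref{lem:point} applies to it. We obtain
\[
G\iota\simeq\Om_y\otimes U,\qquad\text{where }U=K'\iota\text{ and }K'=(h^\Om\otimes1_\A)G .
\]

As $G\iota$ is simple, $U$ is non-zero and indecomposable. The functor $K'$ is circular, again by Example \ref{exmp:circular}(2), so Corollary \ref{cor:once} gives $U\phi\simeq U$. Therefore $G\iota\phi\simeq G\iota$, and hence $\iota\phi\simeq\iota$. By Lemma \ref{lem:node}, $\phi\simeq1_\A$.
\end{proof}

\end{document}
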